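\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=2.5em,label=\textup{(\roman*)}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\rst}{rist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}

\title[Profinite completions of branch groups]{On profinite completions and the congruence subgroup problem for branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garrido proved that the congruence, branch and rigid kernels of a branch group depend only on the group.
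We show that the congruence kernel depends only on the profinite completion, and that the other two kernels do not.
In fact, every finitely generated branch group shares its profinite completion with a countable branch group whose branch kernel is trivial.
We also characterize the finitely generated profinite groups that are profinite completions of branch groups, together with the possible kernels.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about a branch group is learnt from its actions on the finite layers of a rooted tree.
The congruence subgroup problem measures how many finite quotients these actions miss.
This paper goes in the opposite direction, and asks how much of the tree can be seen in the finite quotients.

Let $T$ be a locally finite rooted tree, with root $v_0$, in which every vertex has at least two children.
Write $V_n$ for its $n$th layer and $T_v$ for the subtree rooted at $v$.
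Suppose that $G$ acts faithfully on $T$ and transitively on each layer.
We denote by $\St_G(n)$ the kernel of the action on $V_n$, by $\rst_G(v)$ the subgroup that moves only vertices of $T_v$, and by $\rst_G(n)$ the direct product of the groups $\rst_G(v)$ with $v\in V_n$.
The action, and the group, are called \emph{branch} if every $\rst_G(n)$ has finite index, and \emph{weakly branch} if every $\rst_G(n)$ is non-trivial.

Besides its profinite completion $\widehat G$, a branch group has a \emph{branch completion} $\widetilde G=\varprojlim G/\rst_G(n)$ and a \emph{congruence completion} $\overline G=\varprojlim G/\St_G(n)$.
The \emph{congruence}, \emph{branch} and \emph{rigid kernels} are
$$C_G=\ker(\widehat G\to\overline G),\qquad B_G=\ker(\widehat G\to\widetilde G),\qquad R_G=\ker(\widetilde G\to\overline G)=C_G/B_G,$$
and $G$ has the \emph{congruence subgroup property} if $C_G=1$.
These kernels were introduced by Bartholdi, Siegenthaler and Zalesskii \cite{BSZ}, and examples where they are non-trivial can be found in \cite{Pervova,BSZ,Skipper,GS}.
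Garrido \cite[Theorems 1 and 2]{Garrido} showed that they are the same for all branch actions of $G$.
She extended the statement on $C_G$ to weakly branch actions \cite[Theorem 6.5]{Thesis}, and Fari\~na-Asategui \cite{FA} proved that the congruence topology is first-order definable in $G$.

All of these results start from the abstract group.
The profinite completion holds far less information: uncountably many finitely generated branch groups can have the same one \cite{KS}.
This suggests the following.

\medskip
\noindent\textbf{Question.} Which of the three kernels are determined by $\widehat G$ alone?
\medskip

We answer this for each kernel.
Isomorphisms of profinite groups are understood to be continuous.

\begin{mainthm}\label{congruence}
Let $G$ be a branch group.
Then $C_G$ is the largest closed normal subgroup $N$ of $\widehat G$ such that $\widehat G/N$ is not virtually abelian.
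Moreover, if $H$ is another branch group, then every isomorphism from an open subgroup $U_1$ of $\widehat G$ to an open subgroup $U_2$ of $\widehat H$ maps $U_1\cap C_G$ onto $U_2\cap C_H$.
\end{mainthm}

Thus the congruence kernel, the congruence completion and the congruence subgroup property are profinite invariants of branch groups.
Garrido's first theorem is the case $G=H$.
Unlike that theorem, ours does not extend to weakly branch groups (Corollary~\ref{weak}).
For the other two kernels the answer is negative.

\begin{mainthm}\label{branchkernel}
Let $G$ be a branch group.
There is a branch group $H$ with $\widehat H\cong\widehat G$ and $B_H=1$ if and only if $G$ has only countably many subgroups of finite index.
In that case $R_H\cong C_G$, and $H$ can be taken to be countable.
\end{mainthm}

The condition holds for all finitely generated branch groups and all just infinite branch groups.
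We do not know whether $H$ can be taken to be finitely generated whenever $G$ is.
However, the answer to the Question remains negative among finitely generated groups.

\begin{mainthm}\label{examples}
Let $Q$ be a finite abelian group.
There are finitely generated just infinite branch groups $G_P$, one for each subgroup $P\leq Q$, which are pairwise commensurable, have isomorphic profinite completions, and satisfy
$$B_{G_P}\cong P^{\mathbb N},\qquad R_{G_P}\cong (Q/P)^{\mathbb N}.$$
\end{mainthm}

The closest earlier result is Skipper's discovery \cite{Skipper} that a finite index subgroup need not inherit triviality of the rigid kernel.

Theorem~\ref{branchkernel} comes from a general realization theorem, which takes up most of the paper.
Let a profinite group $\Gamma$ act continuously on $T$, transitively on each layer but not necessarily faithfully.
A \emph{branch system} on $\Gamma$ consists of such an action and closed subgroups $(S_v)_{v\in T}$ such that
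\begin{enumerate}
\item $S_{v_0}=\Gamma$, and $S_w\leq S_v$ whenever $w\in T_v$;
\item $S_v^\gamma=S_{v^\gamma}$ for all $\gamma\in\Gamma$;
\item for each $n$, the $S_v$ with $v\in V_n$ generate their direct product $S(n)$, and $S(n)$ is open.
\end{enumerate}
This is the algebraic definition of a branch group from \cite{Grigorchuk,BGS}, without the requirement that $\bigcap_n S(n)=1$.
For a branch group $G$, the closures of the rigid stabilizers form a branch system on $\widehat G$.
We prove a converse.
Call a subgroup $E\leq\Gamma$ \emph{exact} if the inclusion induces an isomorphism $\widehat E\to\Gamma$.

\begin{mainthm}\label{realization}
For a branch system $(S_v)$ on a profinite group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a countable exact subgroup $G$ whose action on $T$ is a branch action, and $S_v$ is the closure of $\rst_G(v)$ for all $v$;
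\item $\Gamma$ has an exact subgroup $E$, containing a countable dense subset, such that $E\cap S_v$ is dense in $S_v$ for all $v$.
\end{enumerate}
Both hold if $\Gamma$ is topologically finitely generated.
In \textup{(i)}, $C_G$ is the kernel of the action of $\Gamma$ on $T$, and $B_G=\bigcap_n S(n)$.
\end{mainthm}

So a finitely generated profinite group is the profinite completion of a branch group if and only if it carries a branch system, and its branch systems give the complete list of possible kernels.
The same method characterizes branch completions and rigid kernels with no finiteness hypothesis (Corollary~\ref{rigid}).

Section~\ref{systems} contains the short proof of Theorem~\ref{congruence}.
The difficulty in Theorem~\ref{realization} is that $G$ must be small enough to act faithfully on $T$, yet have enough relations to exclude any further finite quotients.
In Section~\ref{tame} we show how to impose such relations one at a time.
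Theorems \ref{branchkernel}, \ref{examples} and \ref{realization} are proved in Section~\ref{kernels}.

\section{Branch systems and the congruence kernel}\label{systems}

\noindent\textbf{Notation.}
Groups act on the right.
We write $\partial T$ for the Cantor space of rays from the root and $\partial T_v$ for the set of rays through $v$.
For a group $H$ and $e\geq1$, we write $H^{[e]}$ for the subgroup generated by the derived group $H'$ and all $e$th powers.
The \emph{components} of an element of $S(n)$ are its projections to the factors $S_v$ with $v\in V_n$.

\begin{lem}\label{closures}
Let $G$ be a branch group.
The closures of the groups $\rst_G(v)$ form a branch system on $\widehat G$, for which the kernel of the action is $C_G$ and $\bigcap_nS(n)=B_G$.
Their closures in $\widetilde G$ form a branch system for which the kernel is $R_G$ and $\bigcap_nS(n)=1$.
\end{lem}

\begin{proof}
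Only the directness of $S(n)$ needs comment.
Each of the two topologies induces a product topology on $\rst_G(n)=\prod_{v\in V_n}\rst_G(v)$.
Indeed, a finite index subgroup contains the product of its intersections with the factors, and $\rst_G(m)$ equals this product for $m\geq n$.
So the closure of $\rst_G(n)$ is the direct product of the closures of its factors.
\end{proof}

Until the end of Section~\ref{tame}, $\Gamma$ is a profinite group with a branch system $(S_v)$.
Part (iii) below is the standard commutator argument from \cite[Theorem 4]{Grigorchuk}.

\begin{lem}\label{basic}
Let $v\in V_n$ and let $U$ be an open subgroup of $\Gamma$.
\begin{enumerate}
\item $S_v$ fixes every ray outside $\partial T_v$.
\item $U$ has finitely many orbits on $\partial T$, all of them open, and $S_v\cap U$ fixes no ray in $\partial T_v$.
\item If $N\trianglelefteq H\leq\Gamma$ and $N$ does not fix $v$, then $(H\cap S_v)'\leq N$.
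\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\Gamma$ is infinite, every $S_w$ is non-trivial, so distinct vertices of a layer have distinct groups $S_w$.
If $w$ is incomparable with $v$, then $S_v$ centralizes $S_w$ and therefore fixes $w$.

(ii) By compactness $\Gamma$ is transitive on $\partial T$.
So $U$ has finitely many orbits; they are closed and hence open.
In particular the open subgroup $\prod_{w\in V_n}(S_w\cap U)$ fixes no ray.
By (i), only the factor $S_v\cap U$ can move a ray in $\partial T_v$.

(iii) Let $g\in N$ move $v$ and let $h,k\in H\cap S_v$.
Then $h^g\in S_{v^g}$ commutes with $h$ and $k$, so $[h^{-1},k]=[h^{-1}h^g,k]\in N$.
\end{proof}

\begin{prop}\label{maximal}
Let $U$ be an open subgroup of $\Gamma$, with orbits $O_1,\dots,O_s$ on $\partial T$, and let $C_i$ be the kernel of its action on $O_i$.
The $C_i$ are pairwise incomparable.
For a closed normal subgroup $N$ of $U$, the quotient $U/N$ fails to be virtually abelian if and only if $N\leq C_i$ for some $i$.
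\end{prop}

\begin{proof}
Choose $v$ with $\partial T_v\subseteq O_i$.
Then $S_v\cap U$ lies in $C_j$ for all $j\neq i$, but not in $C_i$.
This proves the first statement.

Suppose that $N$ lies in no $C_i$.
The set of rays fixed by $N$ is $U$-invariant, so it is empty.
By K\H{o}nig's lemma, $N$ fixes no vertex of some layer $V_n$.
By Lemma~\ref{basic}(iii), $N$ contains the derived group of the open subgroup $\prod_{v\in V_n}(S_v\cap U)$, so $U/N$ is virtually abelian.

If $U/C_i$ were virtually abelian, some open subgroup $U_0\leq U$ would act on $O_i$ as an abelian group.
Take $\xi\in O_i$.
Choose $g\in U_0$ moving a vertex $v$ on $\xi$, and then $h\in S_v\cap U_0$ moving $\xi$.
Then $\xi^{gh}=\xi^g\neq\xi^{hg}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{congruence}]
Apply Proposition~\ref{maximal} to $\Gamma=\widehat G$.
For $U=\Gamma$ we have $s=1$ and $C_1=C_G$, which gives the first statement.
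In general $U\cap C_G=\bigcap_iC_i$ is the intersection of those closed normal subgroups of $U$ that are maximal subject to having a quotient that is not virtually abelian.
This description refers only to the topological group $U$.
\end{proof}

\section{Tame subgroups}\label{tame}

Given any sequence $(g_n)_{n\geq0}$ in $\Gamma$, the equations
\begin{equation}\label{tower}
y_n=g_n\,y_{n+1}^{\,n+1}\qquad(n\geq0)
\end{equation}
have a unique solution in $\Gamma$.
Indeed, in a finite quotient of exponent $e$ they say that $y_n=g_n$ when $e$ divides $n+1$, and they determine the other terms by downward recursion.
The solution depends continuously on $(g_n)$ and lies in the closed subgroup generated by the $g_n$.
If $g_n=1$ for all $n>m$, then $y_m=g_m$.

Call a subgroup $\Delta\leq\Gamma$ \emph{ample} if
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item $\Delta$ contains a countable dense subgroup of $\Gamma$;
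\item $\Delta$ is closed under taking components, that is, $\Delta\cap S(n)=\prod_{v\in V_n}(\Delta\cap S_v)$ for all $n$;
\item whenever all $g_n$ lie in $\Delta$, so does the solution of \eqref{tower}.
\end{enumerate}
By (A3), $c^\alpha\in\Delta$ for all $c\in\Delta$ and $\alpha\in\Zh$.
To see this, put $\alpha_0=\alpha$, write $\alpha_n=j_n+(n+1)\alpha_{n+1}$ with $j_n\in\mathbb Z$, and take $g_n=c^{j_n}$.

We fix an ample subgroup $\Delta$ for this section.
The reader interested only in finitely generated $\Gamma$ may take $\Delta=\Gamma$.

\subsection*{Local agreement}
For a vertex $u$, let $D_u$ be the group generated by all $S_w$ with $w$ incomparable with $u$.
It centralizes $S_u$ and fixes $\partial T_u$ pointwise.
Also $D_u^\gamma=D_{u^\gamma}$ and $D_{v_0}=1$.
By induction on the layer, $D_u\cap S_u=1$, and if $u$ is a child of $v$ then
\begin{equation}\label{D}
D_u=D_v\times\prod(S_w\mid w\text{ a child of }v,\ w\neq u).
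\end{equation}
Hence $D_v$ is the intersection of the $D_u$, where $u$ runs over the descendants of $v$ in any given lower layer.

Let $X$ be a Polish space and let $t,t'\colon X\to\Gamma$ be continuous.
We say that $t$ and $t'$ \emph{agree} at $(x,\xi)\in X\times\partial T$ if there is a vertex $u$ on $\xi$ such that $D_ut(x')=D_ut'(x')$ for all $x'$ near $x$.
This is an equivalence relation and an open condition on $(x,\xi)$.
It implies that $\xi^{t(x)}=\xi^{t'(x)}$.

When a product is applied to a ray one factor at a time, we say that each factor is \emph{read} at the ray to which it is applied.
The identity $D_u\gamma=\gamma D_{u^\gamma}$ shows that agreement is compatible with inverses and products.
In particular, if we replace a factor by one that agrees with it where it is read, the new product agrees with the old one at the starting point.

Put $\Fix(t)=\{(x,\xi)\mid\xi^{t(x)}=\xi\}$, a closed set.
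We call $t$ \emph{tame at} $(x,\xi)$ if either $t$ agrees with $1$ at $(x,\xi)$, or $\Fix(t)$ is nowhere dense in some neighbourhood of $(x,\xi)$.
This property is shared by maps that agree at $(x,\xi)$.
We call $t$ \emph{tame} if it is tame at every point.
Taking $X$ to be a single point, we obtain these notions for elements of $\Gamma$.
A subgroup is tame if all its elements are.

\begin{lem}\label{tamegroups}
Let $G$ be a countable tame subgroup of $\Delta$.
\begin{enumerate}
\item $G$ acts faithfully on $T$, and $\rst_G(v)=G\cap S_v$ for all $v$.
\item $G$ lies in a countable tame subgroup of $\Delta$ that is closed under taking components.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $g\in G$ fixes $\partial T_w$ pointwise.
Being tame, $g$ agrees with $1$ at every ray of $\partial T_w$.
By compactness $g\in D_u$ for all descendants $u$ of $w$ in some layer, so $g\in D_w$.
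The case $w=v_0$ shows that the action is faithful.

Clearly $G\cap S_v\leq\rst_G(v)$.
Conversely, let $g\in\rst_G(u)$, where $u$ is a child of $v$, and assume inductively that $g\in S_v$.
We have $g\in D_w$ for each child $w\neq u$ of $v$.
So \eqref{D} gives $g\in S_v\cap(D_v\times S_u)=S_u$.

(ii) Consider the elements $\gamma\in\Delta$ which, at each ray, agree with some element of $G$.
They form a tame group containing $G$.
By compactness each such $\gamma$ lies in a set $\bigcap_{u\in V_n}D_ug_u$ with $g_u\in G$.
These sets have at most one element, so the group is countable.
Finally, the component at $v$ of an element $\gamma\in S(n)$ agrees with $\gamma$ on $\partial T_v$ and with $1$ elsewhere.
\end{proof}

\begin{lem}\label{generic}
If $t\colon X\to\Gamma$ is tame, then $t(x)$ is tame for a comeagre set of $x\in X$.
\end{lem}

\begin{proof}
The set $O$ of points where $t$ agrees with $1$ is an open subset of $\Fix(t)$.
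Tameness implies that $O$ is also closed and that $\Fix(t)\setminus O$ is nowhere dense.
By the Kuratowski--Ulam theorem \cite[\S8.K]{Kechris}, the section of $\Fix(t)\setminus O$ at $x$ is nowhere dense in $\partial T$ for a comeagre set of $x$.
For such $x$ the element $t(x)$ is tame.
\end{proof}

\subsection*{Generic pairs}
Fix an open subgroup $U$ of $\Gamma$ and a countable subgroup $L\leq\Delta$ that is dense in $\Gamma$.
A \emph{word} of length $r$ is an expression
$$w=\ell_0s_1\ell_1\cdots s_r\ell_r\qquad(\ell_j\in L,\ s_j\in\{\y^{\pm1},\z^{\pm1}\}).$$
For $a,b\in\Gamma$, let $\mathcal T(a,b)$ be the following graph.
Its vertices are the $L$-orbits on $\partial T$.
For each ray $\eta$ it has an edge $(\eta,\y)$ from $\eta^L$ to $(\eta^a)^L$ and an edge $(\eta,\z)$ from $\eta^L$ to $(\eta^b)^L$, with \emph{labels} $\y$ and $\z$ respectively.

Applying $w(a,b)$ letter by letter to a ray $\xi$ traces a path of $r$ edges from $\xi^L$.
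Every path from $\xi^L$ arises in this way, and every closed one arises from a word that fixes $\xi$.
The path backtracks after its $j$th edge exactly when $s_{j+1}=s_j^{-1}$ and $\ell_j$ fixes the ray at which it is read.
If this never happens, we call the path \emph{reduced}.
For a given word, this is an open condition on $(a,b,\xi)$.

The next lemma adapts an argument of Ab\'ert \cite{Abert}.

\begin{lem}\label{abert}
Let $w$ be a word of positive length, let $\xi\in\partial T$, and let $O\subseteq\Gamma^2$ be the open set of pairs for which $w$ traces a reduced path from $\xi$.
Then $w(a,b)$ moves $\xi$ for a dense set of $(a,b)\in O$.
\end{lem}

\begin{proof}
Let $\xi_0=\xi$, and let $\xi_j$ be the image of $\xi$ under $\ell_0s_1\cdots\ell_{j-1}s_j$.
We show by induction on $j$ that the orbits $\xi_0^L,\dots,\xi_j^L$ are distinct on a comeagre subset of $O$.
Assume this for $j-1$.
Since $L$ is countable, it is enough to show that no equation $\xi_j=\xi_i^\ell$, with $i<j$ and $\ell\in L$, holds on a non-empty open subset of $O$.

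Suppose that one does, and choose $(a,b)$ in that subset with $\xi_0^L,\dots,\xi_{j-1}^L$ distinct.
As the path is reduced, its $j$th edge differs from all the earlier ones.
By symmetry we may assume that this edge is $(\eta,\y)$.
By Lemma~\ref{basic} there are elements $d$ arbitrarily close to $1$ which move $\eta$ and fix every ray $\eta'$ such that $(\eta',\y)$ is an earlier edge.
Replacing $a$ by $da$ changes $\xi_j$ and none of $\xi_0,\dots,\xi_{j-1}$, a contradiction.
\end{proof}

Let $Z=(L\cap U)^{\mathbb N}\times(L\cap U)^{\mathbb N}$, where $L\cap U$ carries the discrete topology.
This is a Polish space.
For $p\in Z$, let $y(p)$ and $z(p)$ be the initial terms of the solutions of \eqref{tower} for the two sequences that make up $p$.
Then $y,z\colon Z\to\Delta\cap U$ are continuous, and every word defines a continuous map $Z\to\Delta$.
Call $(p,\xi)\in Z\times\partial T$ \emph{free} if the component of $\xi^L$ in $\mathcal T(y(p),z(p))$ is a tree.

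\begin{lem}\label{free}
The free points are comeagre in $Z\times\partial T$.
\end{lem}

\begin{proof}
For a word $w$ of positive length, consider the set of $(p,\xi)$ such that $w$ traces a reduced path from $\xi$ and fixes $\xi$.
These countably many sets cover the points that are not free.
Each is the intersection of an open set and a closed set, so it suffices to show that each has empty interior.

Suppose that the set belonging to $w$ contains $Z_0\times\{\xi\}$, where $Z_0$ is given by prescribing the first $m\geq1$ terms of both sequences.
For $a,b\in L\cap U$, continue these sequences by $a,1,1,\dots$ and $b,1,1,\dots$ to obtain $p\in Z_0$.
By \eqref{tower}, $y(p)=w_1(a)$ and $z(p)=w_2(b)$, where $w_1$ and $w_2$ are fixed words of positive length in $\y$ and in $\z$ respectively, with no inverse letters.
Let $\tilde w$ be the result of substituting $w_1,w_2$ into $w$.

Two mutually inverse letters follow each other in $\tilde w$ only where they did in $w$.
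The coefficient between them is then a conjugate of the old one, read at the corresponding ray, so it moves that ray.
Hence $\tilde w$ traces a reduced path from $\xi$ in $\mathcal T(a,b)$.
But $\tilde w(a,b)$ fixes $\xi$ for all $a,b\in L\cap U$, and so for all $a,b\in U$.
This contradicts Lemma~\ref{abert}.
\end{proof}

\subsection*{Imposing relations}
We come to the main step.
It transfers relations that hold in the abelianization of an arbitrary subgroup $M$ to a tame group.
We do this by gluing free groups along cyclic subgroups and twisting each gluing by a generic profinite power.
The idea of combining such twists with Baire's theorem and Baumslag's lemma on large powers \cite{Baumslag} is due to Breuillard, Gelander, Souto and Storm \cite{BGSS}, who used it to embed surface groups in compact groups.

\begin{prop}\label{extension}
Let $G\leq\Delta$ be countable and tame, $U$ an open subgroup of $\Gamma$, $M$ a countable subgroup of $\Delta\cap U$, and $k\in G\cap M$.
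Then there is a countable tame group $G^+$ with $G\leq G^+\leq\Delta$ such that, for $K=G^+\cap U$, some homomorphism $\delta\colon M\to K/K'$ satisfies $\delta(k)=kK'$.

Given $g\in\Delta\cap U$ and $e\geq1$, we may also require that $G^+$ contain $g\gamma^e$ for some $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Choose $L$ as above containing $G$, $M$ and $g$.
Let $I=\{*\}\sqcup(M\times M)$.
For each $i\in I$ we define a subgroup $A_i$ of the free product $L*\langle\y,\z\rangle$, with three \emph{marked} elements:
$$\begin{array}{lll}
A_*=\langle G,\y,\z\rangle,&\text{marked elements}&\y,\ \z,\ \y k\z;\\[2pt]
A_{(\ell,\ell')}=\langle\y\ell,\ \ell'\z\rangle,&\text{marked elements}&\y\ell,\ \ell'\z,\ \y\ell\ell'\z.
\end{array}$$
A \emph{route} from $i_0$ to $i_r$ is an expression
$$t=b_0\,c_1^{\alpha(i_1)-\alpha(i_0)}\,b_1\cdots c_r^{\alpha(i_r)-\alpha(i_{r-1})}\,b_r,$$
where $i_j\in I$, $b_j\in A_{i_j}$, and $c_j$ is marked in both $A_{i_{j-1}}$ and $A_{i_j}$.
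Here $\alpha$ is a variable in $\Zh^I$, so that $t$ defines a continuous map $Z\times\Zh^I\to\Delta$.

\smallskip
\emph{Step 1: every $b\in A_i$ is a tame map on $Z$.}
If $i\neq*$ and $b\neq1$, then $b$ is a word of positive length in which $s_{j+1}\neq s_j^{-1}$ for all $j$.
So $b$ moves $\xi$ whenever $(p,\xi)$ is free, and $\Fix(b)$ is nowhere dense by Lemma~\ref{free}.

Now let $i=*$ and fix $(p,\xi)$.
We may assume that $b=g_0s_1g_1\cdots s_rg_r$ has minimal length among the words with coefficients in $G$ that agree with it at $(p,\xi)$.
If $r=0$, then $b$ is tame because $G$ is.
Suppose that $r>0$.
Whenever $s_{j+1}=s_j^{-1}$, minimality shows that $g_j$ does not agree with $1$ at the ray where it is read.
So its fixed set is nowhere dense near that ray.
Every word acts as a homeomorphism of $Z\times\partial T$.
Hence a comeagre set of points near $(p,\xi)$ are free and give a reduced path, and these points lie outside $\Fix(b)$.

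\smallskip
\emph{Step 2: every route $t$ is a tame map on $Z\times\Zh^I$.}
Fix $(p,\alpha,\xi)$.
We may assume that $r$ is minimal among the routes that agree with $t$ there, and by Step~1 that $r>0$.
Minimality gives $i_{j-1}\neq i_j$ for all $j$.
It also shows that if $c_j=c_{j+1}=c$, then $b_j$ agrees with no integer power $c^q$ at the point where it is read.
For otherwise we could replace
$$c^{\alpha(i_j)-\alpha(i_{j-1})}\,b_j\,c^{\alpha(i_{j+1})-\alpha(i_j)}\,b_{j+1}
\quad\text{by}\quad c^{\alpha(i_{j+1})-\alpha(i_{j-1})}\,(c^qb_{j+1}).$$
By Step~1, $\Fix(b_jc^{-q})$ is therefore nowhere dense near the point where $b_j$ is read.

Let $\lambda$ bound the lengths of the words $b_j$.
For fixed $\alpha'$, every initial segment of $t$ acts as a homeomorphism of $Z\times\partial T$.
By continuity, $(p,\alpha,\xi)$ thus has an open neighbourhood $\mathcal O$ with the following property.
For each $\alpha'$, a comeagre subset of the section of $\mathcal O$ at $\alpha'$ consists of free points $(p',\xi')$ satisfying:
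\begin{itemize}
\item[$(\dagger)$] if $c_j=c_{j+1}=c$ and $b_j$ is read at $\eta$, then $\eta^{b_j}\neq\eta^{c^q}$ for all $|q|\leq2\lambda+2$.
\end{itemize}
Consider those $\alpha'$ for which all the differences $n_j=\alpha'(i_j)-\alpha'(i_{j-1})$ are integers with $|n_j|\geq2\lambda+3$.
They are dense in $\Zh^I$.
So it suffices to show that $t(p',\alpha')$ moves $\xi'$ for such $\alpha'$ and such $(p',\xi')$.

The word $b_0c_1^{n_1}b_1\cdots c_r^{n_r}b_r$ traces from $\xi'$ a path $\beta_0\sigma_1\beta_1\cdots\sigma_r\beta_r$ in a tree.
Each $\beta_j$ has at most $\lambda$ edges.
Each $\sigma_j$ is reduced and has at least $2\lambda+3$ edges.
We claim that, for $0<j<r$, reducing $\sigma_j\beta_j\sigma_{j+1}$ removes at most $\lambda+1$ edges from each of $\sigma_j$ and $\sigma_{j+1}$.

First reduce $\beta_j$ and cancel it as far as possible against its neighbours.
This removes at most $\lambda$ edges from each.
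Any further cancellation is between $\sigma_j$ and $\sigma_{j+1}$; suppose that two further pairs of edges cancel.
The set of labels on two consecutive edges of $\sigma_j$ is $\{\y\}$, $\{\z\}$ or $\{\y,\z\}$, according as $c_j$ is the first, second or third marked element of $A_{i_j}$.
The same is true for $\sigma_{j+1}$, so $c_j=c_{j+1}=c$, say.
Each label occurs at most once in $c$, so a given edge lies on the path traced by $c$ from at most one ray.
Let $b_j$ be read at $\eta$.
The first of the two common edges is among the last $\lambda+1$ edges of $\sigma_j$ and among the first $\lambda+1$ edges of $\sigma_{j+1}$.
Hence $\eta^{c^q}=\eta^{b_jc^{q'}}$ for some $|q|,|q'|\leq\lambda+1$.
This contradicts $(\dagger)$ and proves the claim.

The paths $\beta_0$ and $\beta_r$ cancel at most $\lambda$ edges each.
So an edge of each $\sigma_j$ survives in the reduced form of the whole path.
Since we are in a tree, the path is not closed, and $\xi'$ is moved.

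\smallskip
\emph{Step 3: the group $G^+$.}
There are countably many routes.
By Lemma~\ref{generic}, all their values are tame for a comeagre set of $(p,\alpha)$.
Fix such a point at which the first sequence of $p$ begins with $g$ followed by $e-1$ terms equal to $1$; this is an open condition.
Then $y(p)=gy_e^{e!}$ by \eqref{tower}.
From now on we identify routes with their values at $(p,\alpha)$.
The routes from $*$ to $*$ form a countable tame subgroup $G^+\leq\Delta$ containing $G$ and $y(p)$.

The group $A_{(\ell,\ell')}$ shares a marked element with $A_{(1,\ell')}$, which shares one with $A_*$.
So we can choose routes $\rho_i$ from $*$ to each $i$, with all $b_j=1$ and with $\rho_*=1$.
The $\rho_i$ and the marked elements lie in $U$.
If $c$ is marked in $A_i$, let $[c]$ be the class of $\rho_ic\rho_i^{-1}\in K$ in $K/K'$.
This does not depend on $i$: if $c$ is also marked in $A_j$, then $\rho_ic^{\alpha(j)-\alpha(i)}\rho_j^{-1}\in K$ conjugates $\rho_ic\rho_i^{-1}$ to $\rho_jc\rho_j^{-1}$.
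In additive notation, the groups $A_{(\ell,\ell')}$ and $A_*$ give the relations
$$[\y\ell\ell'\z]=[\y\ell]+[\ell'\z],\qquad[\y k\z]=[\y]+kK'+[\z].$$
Define $\delta(\ell)=[\y\ell\z]-[\y]-[\z]$ for $\ell\in M$.
The first relation, with one variable set to $1$, gives $[\y\ell]=[\y]+\delta(\ell)$ and $[\ell'\z]=[\z]+\delta(\ell')$.
In general it therefore reads $\delta(\ell\ell')=\delta(\ell)+\delta(\ell')$.
The second relation says that $\delta(k)=kK'$.
\end{proof}

\begin{prop}\label{limit}
There is a countable subgroup $G\leq\Delta$, dense in $\Gamma$, whose action on $T$ is a branch action, such that for all $v$, $n$ and $e$ the group $\rst_G(v)=G\cap S_v$ is dense in $S_v$ and
$$\rst_G(n)=G\cap S(n),\qquad \rst_G(n)^{[e]}=G\cap(\Delta\cap S(n))^{[e]}.$$
\end{prop}

\begin{proof}
Fix a countable subgroup $L_0\leq\Delta$ that is dense in $\Gamma$.
A countable tame group $H\leq\Delta$ can be enlarged to another one, $H^+$, so as to perform any one of the following tasks.
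\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $g\in L_0$ and $e$, make $H^+$ contain an element $g\gamma^e$.
Use Proposition~\ref{extension} with $U=\Gamma$ and $M=1$.
\item Given $n$, $e$ and $k\in H\cap(\Delta\cap S(n))^{[e]}$, make $k$ lie in $(H^+\cap S(n))^{[e]}$.
Use Proposition~\ref{extension} with $U=S(n)$ and a finitely generated $M\leq\Delta\cap U$ such that $k\in M^{[e]}$.
Then $kK'=\delta(k)$ is an $e$th power in $K/K'$.
\item Make $H^+$ closed under taking components.
Use Lemma~\ref{tamegroups}(ii).
\end{enumerate}
There are countably many tasks for $H$, and ascending unions of tame groups are tame, so we can perform them all.
Start from the trivial group, repeat this process countably often, and let $G$ be the union.

Task (a) makes $G$ dense, since it applies with $e$ the index of any open normal subgroup.
So $G$ is transitive on the layers and $G\cap S(n)$ is dense in $S(n)$.
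By (c), $G\cap S(n)=\prod_{v\in V_n}(G\cap S_v)$, whence $G\cap S_v$ is dense in $S_v$.
The remaining assertions follow from Lemma~\ref{tamegroups}(i) and (b).
\end{proof}

\section{The branch and rigid kernels}\label{kernels}

\subsection*{Realizing branch systems}
Branch completions can now be described at once.

\begin{cor}\label{rigid}
Let $R$ be a closed normal subgroup of a profinite group $\Gamma$.
The pair $(\Gamma,R)$ is isomorphic to $(\widetilde G,R_G)$ for some branch group $G$ if and only if $\Gamma$ has a branch system with $\bigcap_nS(n)=1$ whose action has kernel $R$.
\end{cor}

\begin{proof}
Necessity is part of Lemma~\ref{closures}.
Conversely, the $S(n)$ form a base of neighbourhoods of $1$, so $\Delta=\Gamma$ is ample.
The group of Proposition~\ref{limit} satisfies $G/\rst_G(n)=\Gamma/S(n)$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Clearly (i) implies (ii), and the description of the kernels is Lemma~\ref{closures}.
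If $\Gamma$ is topologically finitely generated, then its finite index subgroups are open by the theorem of Nikolov and Segal \cite{NS}, so (ii) holds with $E=\Gamma$.

Assume (ii).
Given a homomorphism $\phi$ from a subgroup $E_1\geq E$ of $\Gamma$ to a finite group, let $\psi$ be the continuous extension of $\phi|_E$ to $\Gamma$.
Then $E_1$ is exact if and only if $\phi=\psi$ on $E_1$ for every such $\phi$.
It follows that the exact subgroups containing $E$ generate an exact subgroup $\Delta$, the largest one containing $E$.
We claim that $\Delta$ is ample.
Condition (A1) holds by hypothesis.

For (A2), let $\pi\colon S(n)\to S_v$ be a projection, and let $\phi$ be defined on the group generated by $\Delta$ and $\pi(\Delta\cap S(n))$.
As $\Delta$ is exact, $\phi=\psi$ on $\Delta$, and both $\phi\circ\pi$ and $\psi\circ\pi$ are continuous on $\Delta\cap S(n)$.
These two maps coincide on the dense subgroup $\prod_{w\in V_n}(E\cap S_w)$, hence everywhere.
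So the larger group is exact, and it equals $\Delta$.

For (A3), let $(y_n)$ solve \eqref{tower} with $g_n\in\Delta$.
Let $\phi$ map the group generated by $\Delta$ and the $y_n$ to a finite group of exponent $e$.
If $e$ divides $n+1$, then $\phi(y_n)=\phi(g_n)=\psi(g_n)=\psi(y_n)$.
Downward induction gives $\phi(y_n)=\psi(y_n)$ for all $n$.
Again the larger group is exact and equals $\Delta$.
This proves the claim.

Let $G\leq\Delta$ be given by Proposition~\ref{limit}.
It remains to show that a normal subgroup $N$ of finite index $e$ in $G$ is open in the topology induced from $\Gamma$.
Since $N\neq1$, it fixes no vertex of some layer $V_n$, and so it contains $\rst_G(n)^{[e]}$ by Lemma~\ref{basic}(iii).
By construction, $A_0=\rst_G(n)/\rst_G(n)^{[e]}$ embeds in the abelian group $A=(\Delta\cap S(n))/(\Delta\cap S(n))^{[e]}$.
The image of $N\cap\rst_G(n)$ in $A_0$ is the common kernel of finitely many homomorphisms to $\mathbb Q/\mathbb Z$.
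These extend to $A$, and the extensions have finite image because $A$ has finite exponent.
Thus $\Delta$ has a finite index subgroup $\Delta_0$ with $G\cap\Delta_0\leq N$.
Since $\Delta$ is exact, $\Delta_0$ is open in $\Delta$, and so $N$ is open in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branchkernel}]
If $B_H=1$, then $\widehat H=\varprojlim H/\rst_H(n)$ has countably many open subgroups.
So the condition is necessary.

Conversely, suppose that it holds.
Then $\Gamma=\widehat G$ has a chain $\Gamma=U_0\geq U_1\geq\cdots$ of open normal subgroups with trivial intersection, and $G$ has a countable dense subset.
For $v\in V_n$, let $S_v$ be the intersection of $U_n$ with the closure of $\rst_G(v)$.
This is a branch system with $S(n)\leq U_n$, and $G\cap S_v$ is dense in $S_v$.
Theorem~\ref{realization}, with $E=G$, gives a countable branch group $H$ with $\widehat H=\Gamma$ and $B_H=\bigcap_nS(n)=1$.
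Finally, $R_H=C_H\cong C_G$ by Theorem~\ref{congruence}.
\end{proof}

\subsection*{Finitely generated groups}
Our examples start from a group isomorphic to its own wreath product, in the manner of Neumann \cite{Neumann} and Segal \cite{Segal}.
Skipper \cite{Skipper} obtained non-trivial rigid kernels by passing to the kernel of a homomorphism similar to the map $\mu$ below.
We twist by $\mu$ instead, which preserves the profinite completion.

\begin{proof}[Proof of Theorem~\ref{examples}]
Choose $m\geq5$ so that $Q$ is a subgroup of $A=\Alt(m)$ fixing $1$ and $2$.
Let $T$ be the tree of words in $\{1,\dots,m\}$, with $A$ acting on the first letter.
We write $h_v$ for the section of an automorphism $h$ at $v$, and use the usual notation $h=(h_1,\dots,h_m)a$.
For $a\in A$ and $q\in Q$ define
$$\bar a=(\bar a,a,1,\dots,1),\qquad b_q=(b_q,1,\dots,1)q,\qquad\theta_q=(\theta_q,\dots,\theta_q)q.$$
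The $\bar a$ form a copy $\bar A$ of $A$, and together with the $b_q$ they generate a group $J\cong A\times Q$.
Let $G=\langle A,J\rangle$.
Each element of $G$ changes only finitely many letters of any ray, whereas $\theta_q$ applies $q$ to every letter.

If $x\in A$ fixes $1$ and moves $2$, then $[\bar a,\bar c^{\,x}]=([\bar a,\bar c],1,\dots,1)$ for $a,c\in A$.
As $A$ is perfect, $G$ contains $(\bar a,1,\dots,1)$, and hence $(1,a,1,\dots,1)$.
It also contains $(b_q,1,\dots,1)$.
Since all sections of the generators lie in $G$, we obtain $G=G^m\rtimes A$.
Therefore $G=G^{V_n}\rtimes W_n$, where $W_n$ is the $n$-fold iterated wreath product of $A$.

Let $\Omega$ be the $G$-invariant set of rays with almost all letters equal to $1$.
For $g\in G$ and $\xi\in\Omega$, the sections of $g$ along $\xi$ are eventually equal to a fixed element $g_\xi\in J$, which is trivial for almost all $\xi$.
Indeed, this holds for the generators, and $(gh)_\xi=g_\xi h_{\xi^g}$.
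Multiplying together the projections of all the $g_\xi$ to $Q$ defines a homomorphism $\mu\colon G\to Q$.
It kills $A$ and $\bar A$, and $\mu(b_q)=q$.
Its kernel $K$ is therefore the normal closure of $A$ and $\bar A$, so $K$ is perfect.
Put $K_n=K^{V_n}\leq G$.

Conjugation by $\theta_q$ sends $a$ to $a^q$ and $\bar a$ to $\overline{a^q}$, and it fixes each $b_{q'}$.
So it preserves $G$ and $\mu$.
For $q\neq1$ and $g\in G$, the element $g\theta_q$ moves every ray containing infinitely many letters moved by $q$, and these rays are dense.
In particular $G$ and the $\theta_q$ generate a semidirect product $G^*=G\rtimes Q$.
Define homomorphisms $\mu,\nu\colon G^*\to Q$ by $\mu(g\theta_q)=\mu(g)$ and $\nu(g\theta_q)=q$.
The group $G^*$ contains the sections of its elements, and
\begin{equation}\label{mass}
\mu(h)=\prod_{v\in V_n}\mu(h_v)\qquad(h\in G^*),
\end{equation}
as one checks on generators for $n=1$.
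Let $\pi_n\colon G^*\to Q^{V_n}\rtimes W_n$ be the homomorphism that records $(\mu(h_v))_{v\in V_n}$ and the action of $h$ on $V_n$.
Its restriction to $G$ is onto, with kernel $K_n$.
So $(\pi_n,\nu)$ induces an isomorphism
$$G^*/K_n\cong(Q^{V_n}\rtimes W_n)\times Q.$$

Given $P\leq Q$, choose an endomorphism $\varepsilon$ of $Q$ with kernel $P$; this exists because $Q$ is finite abelian.
Put
$$G_P=\{h\in G^*\mid\nu(h)=\varepsilon(\mu(h))\}.$$
These groups have finite index in $G^*$, so they are finitely generated and commensurable.
By \eqref{mass}, $\mu$ factors through $\pi_n$, so $\pi_n$ induces an isomorphism $G_P/K_n\cong Q^{V_n}\rtimes W_n$.
Hence the action of $G_P$ on $T$ is a branch action.
By Lemma~\ref{basic}(iii), every non-trivial normal subgroup of $G_P$ contains some $K_n'=K_n$.
Thus $G_P$ is just infinite and
$$\widehat{G_P}=\varprojlim\,(Q^{V_n}\rtimes W_n),$$
where the connecting maps multiply together the coordinates of siblings.
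This group does not depend on $P$.

Let $v\in V_n$ with $n\geq1$.
An element of $\rst_{G_P}(v)$ fixes a non-empty open set of rays, so it lies in $G$.
Therefore $\rst_{G_P}(v)=\{h\in\rst_G(v)\mid\mu(h)\in P\}$.
So $\pi_n$ maps $\rst_{G_P}(n)$ onto $P^{V_n}$, and it maps $\St_{G_P}(n)$ onto $Q^{V_n}$.
We conclude that $B_{G_P}=\varprojlim P^{V_n}\cong P^{\mathbb N}$ and $R_{G_P}=\varprojlim\,(Q/P)^{V_n}\cong(Q/P)^{\mathbb N}$.
\end{proof}

In Theorem~\ref{realization} one cannot ask for $G$ to be finitely generated, even when $\Gamma$ is.
Indeed, $W=\varprojlim W_n$ is perfect and topologically finitely generated, being the closure of the group $G$ above.
So for a prime $p$ the group $\Gamma=\varprojlim\,(\mathbb Z_p^{V_n}\rtimes W_n)$ is topologically finitely generated.
The decompositions $\Gamma=\Gamma^{V_n}\rtimes W_n$ give it a branch system.
But its abelianization is $\mathbb Z_p$, which is not the profinite completion of a finitely generated abelian group.

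\subsection*{Weakly branch groups}
Lastly, we use Theorem~\ref{realization} to show that both groups in Theorem~\ref{congruence} need to be branch.

\begin{cor}\label{weak}
There are a weakly branch group with the congruence subgroup property and a branch group with infinite congruence kernel whose profinite completions are isomorphic.
\end{cor}

\begin{proof}
Let $W$ and $W^*$ be the profinite iterated wreath products of $\Alt(5)$ and of $\Alt(6)$.
They act on regular trees $T$ and $T^*$, with layers $V_n$ and $V_n^*$.
Let $C$ be the group of maps $f\colon\partial T\to W^*$ such that, for each $n$, the action of $f(\xi)$ on $V_n^*$ depends only on the $n$th vertex of $\xi$.
The group $\Gamma=C\rtimes W$ acts on $\partial T\times\partial T^*$ by $(\xi,\eta)^{fw}=(\xi^w,\eta^{f(\xi)})$.
This makes it a closed group of automorphisms of the tree with layers $V_n\times V_n^*$, transitive on each layer.
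The action is weakly branch: the rigid stabilizer of $(v,v^*)$ contains every map that takes a constant value in $\rst_{W^*}(v^*)$ on $\partial T_v$ and is trivial elsewhere.

The series of layer stabilizers refines to a chief series of $\Gamma$ with factors $\Alt(5)^{V_n}$ and $\Alt(6)^{V_{n+1}\times V_n^*}$ for $n\geq0$.
No two of these are isomorphic.
By \cite{DVL} and \cite{LM}, a finite group that needs more than two generators, while none of its proper quotients does, has two distinct isomorphic minimal normal subgroups.
So $\Gamma$ is topologically $2$-generated, and by \cite{NS} it is its own profinite completion.
As an abstract group, $\Gamma$ is therefore weakly branch and has the congruence subgroup property.

Now let $\Gamma$ act on $T$, with kernel $C$.
For $v\in V_n$, let $S_v$ consist of the elements $fw$ such that $w\in\rst_W(v)$ and $f$ takes values in $\St_{W^*}(n)$ and is trivial outside $\partial T_v$.
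This is a branch system, with $S(n)$ the stabilizer of the layer $V_n\times V_n^*$.
Theorem~\ref{realization} gives a branch group with profinite completion $\Gamma$ and congruence kernel $C$.
\end{proof}

\end{document}
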